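# On Modal Frege Proofs and Admissible Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In classical logic, the choice of rules in a Frege system affects proof size only polynomially. This theorem of Reckhow also holds in intuitionistic logic and in the main transitive modal logics, although these logics have rules that preserve validity without being derivable. This paper takes up the question for the non-transitive logic KT: Can such a rule always be removed from a proof at polynomial cost? The answer is no, unless classical Frege simulates extended Frege. One application of an explicit rule in three variables already causes the gap. On the positive side, any finite set of admissible rules can be removed at the cost of quadratically many instances of the distribution axiom. It follows that every Frege system for KT has an exponential lower bound, and that an unconditional gap would imply a new lower bound for classical Frege proofs or for Boolean formulas.

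## 1 Introduction

Admissible rules and the lengths of proofs are two established topics in non-classical logic [2, 10, 12, 15]. A rule is admissible if it leads from theorems to theorems. Adding it to a calculus gives no new theorems, but it might give shorter proofs. This paper shows that it does so in the modal logic KT, provided that extended Frege is stronger than Frege in classical logic.

One speaks of *the* Frege system for classical logic because any two are polynomially equivalent [7, 19]. The reason is that every admissible rule of classical logic is derivable. Most non-classical logics lack this property, and for them Reckhow's theorem becomes a real question. Mints and Kojevnikov [17] proved it for intuitionistic logic. Jeřábek [12] proved it for a family of transitive modal logics that includes K4, S4 and GL.

Both proofs rely on an explicit description of the admissible rules, and neither reaches KT, the logic of reflexive frames. Recent work usually avoids the issue by allowing only derivable rules [15, 20]. To our knowledge, it has been open whether Reckhow's theorem holds in KT. It has also been open whether the exponential lower bounds of Hrubeš [9] apply to all Frege systems for this logic.

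Janota, Grigore and Marques-Silva [11] met a similar problem for quantified Boolean formulas, where preprocessing preserves validity but not logical equivalence. Their solution is to reconstruct a model step by step. An eliminated variable gets its value back from values already known, and a definition is patched only where a guard holds. They also show that this can be cheap for models and yet exponentially expensive for proofs.

Our arguments resemble this idea in two ways. First, we design a rule whose admissibility argument reconstructs eliminated variables along a path in a Kripke model. Removing the rule from proofs is then at least as hard as removing extension variables (Figure 1). Second, we patch substitutions under guards to limit what any admissible rule can do.

$$
\begin{array}{ccc}
\text{extended Frege proof of }\varphi & \xrightarrow{\ \text{Proposition 2}\ } & \text{modal proof of }\Psi\text{ with the rule}\\[2pt]
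 & & \big\downarrow\ \text{\small removal of the rule}\\[2pt]
\text{Frege proof of }\varphi & \xleftarrow{\ \text{Proposition 3}\ } & \text{modal proof of }\Psi\text{ without the rule}
\end{array}
$$

*Figure 1. The reduction*

The paper contributes:

- an explicit admissible rule of KT (Section 3)
- a proof that this rule breaks Reckhow's theorem for KT, unless classical Frege simulates extended Frege (Section 4)
- a reconstruction, for arbitrary admissible rules, that uses few modal axioms and explains why the previous item needs an assumption (Section 5)
- an unconditional exponential lower bound for every Frege system for KT (Section 5.4)

## 2 Preliminaries

*Formulas* are built from variables using $\top,\bot,\neg,\wedge,\vee,\to$ and $\Box$. We write $\Diamond$ for $\neg\Box\neg$, and $\leftrightarrow$ is the usual abbreviation. The *modal depth* of a formula is its maximal nesting of boxes. A *Boolean valuation* treats variables and boxed formulas as independent atoms. A *tautology* is a formula true under every Boolean valuation.

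The *theorems* of KT are the formulas true at every world of every reflexive Kripke model. A *reflexive tree* is a finite tree-shaped model in which each node sees exactly itself and its children. A formula that is true somewhere in a reflexive model is true at the root of a reflexive tree: unravel the model up to the modal depth of the formula and add loops. See [6] for background.

### 2.1 Frege Systems

A *rule* $\alpha_1,\dots,\alpha_k\,/\,\beta$ stands for all its substitution instances, and an *axiom* is a rule with $k=0$. A rule is *admissible* if every substitution that makes all premises theorems also makes the conclusion a theorem.

Let $\mathsf F_0$ be a classical Frege system with finitely many axioms and modus ponens. The system $\mathsf F$ for KT applies these to modal formulas. It adds necessitation $p\,/\,\Box p$ and the axioms

$$
\text{(K)}\quad \Box(p\to q)\to(\Box p\to\Box q),\qquad\qquad \text{(T)}\quad \Box p\to p .
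$$

As in [12, 17], a *Frege system for KT* is a finite set of rules that proves exactly the theorems of KT and in which the rules of $\mathsf F$ are derivable. All its rules are then admissible. Conversely, $\mathsf F+R$ is a Frege system for KT whenever $R$ is a finite set of admissible rules.

The *size* of a proof is its number of symbols. A system *simulates* another if each proof in the second has a counterpart of polynomial size in the first. It *p-simulates* the other if the counterpart can be computed in polynomial time. A system is *polynomially bounded* if each of its theorems has a proof of polynomial size.

**Observation 1.** *Instances of a fixed derivable rule have derivations of linear size. In particular, every Frege system $R$ for KT p-simulates $\mathsf F+R$.*

Thus Reckhow's theorem for KT is the statement that $\mathsf F$ p-simulates every system $\mathsf F+R$.

### 2.2 Extended Frege

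The classical *extended Frege* system $\mathsf{EF}_0$ may introduce definitions for new variables [7]. By the deduction theorem, an $\mathsf{EF}_0$-proof of $\varphi$ can be turned in polynomial time into an $\mathsf F_0$-proof of

$$
\bigwedge_{1\le i\le m}(e_i\leftrightarrow\theta_i)\ \to\ \varphi . \tag{1}
$$

Here $m\ge1$, the variables $e_i$ do not occur in $\varphi$, and $\theta_i$ contains only variables of $\varphi$ and $e_1,\dots,e_{i-1}$. It is a standard conjecture that $\mathsf F_0$ does not simulate $\mathsf{EF}_0$.

Passing from (1) to $\varphi$ is a typical preprocessing step, since definitions in clausal form are blocked clauses [16]. A model is easy to reconstruct: compute $e_1,\dots,e_m$ in this order. Substituting the definitions into a proof, however, may produce formulas of exponential size.

## 3 An Admissible Rule

The rule has the variables $a$, $b$ and $n$. A world is *active* if it satisfies $a$, and an active world *requests* the bit $b$. The *letter* of a world is the truth value of $\Diamond\Box n$. Define

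$$
\begin{aligned}
\mathit{Mis} &= \big(\Diamond\Box n\wedge\Diamond(a\wedge\neg b)\big)\ \vee\ \big(\neg\Diamond\Box n\wedge\Diamond(a\wedge b)\big),\\
\mathit{Alt} &= \big(b\wedge\Diamond(\neg a\wedge\neg n\wedge\neg b)\big)\ \vee\ \big(\neg b\wedge\Diamond(\neg a\wedge\neg n\wedge b)\big).
\end{aligned}
$$

The formula $\mathit{Mis}$ says that the letter differs from the request of some active successor. The formula $\mathit{Alt}$ says that some successor satisfies $\neg a\wedge\neg n$ and has the opposite value of $b$. Because of this last condition, a world cannot be its own witness for $\mathit{Alt}$. The rule is

$$
\rho:\qquad \frac{n\to\neg a\qquad\qquad a\vee\Box n\vee\mathit{Mis}\vee\mathit{Alt}}{a\to\Box\neg\Box n}.
$$

It is not derivable in $\mathsf F$. Take a reflexive tree with a root satisfying $a\wedge\neg n$ and one child satisfying $n\wedge\neg a$. The premises hold at both nodes, but the conclusion fails at the root.

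The intuition for admissibility is to build a path on which every request is granted. All worlds on this path must be active. In a reflexive model, however, the letters can be chosen so that the path looks more and more like a world satisfying $n$.

**Proposition 1.** *The rule $\rho$ is admissible in KT.*

*Proof.* Suppose that a substitution makes the premises theorems but not the conclusion. In this proof, $a$, $b$ and $n$ stand for their images under that substitution. Both $a$ and $\Box n$ are satisfiable.

Take a reflexive tree with a node $y_0\models a$. Take a disjoint reflexive tree in which $\Box n$ holds somewhere, and let $u$ be such a node of least height. Let $C$ be the set of children of $u$. Then no node of $C$ satisfies $\Box n$. The node $u$ and all nodes of $C$ satisfy $n$, and hence $\neg a$.

Add worlds $y_1,y_2,\dots$ one at a time. The world $y_i$ has the same valuation as $u$. It sees itself, $y_{i-1}$ and all nodes of $C$. In addition, it sees $u$ if and only if $y_{i-1}\models b$. Adding $y_i$ does not change truth at the earlier worlds. The model stays reflexive, so the premises hold everywhere.

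We claim that $y_i\models a$ for all $i$. Suppose that $y_{i-1}\models a$ and $y_i\not\models a$. We check the other three disjuncts of the second premise at $y_i$.

- Since $y_{i-1}\not\models n$, neither $y_i$ nor $y_{i-1}$ satisfies $\Box n$.
- Consequently, $y_i\models\Diamond\Box n$ if and only if $y_i$ sees $u$, that is, if and only if $y_{i-1}\models b$. The only active successor of $y_i$ is $y_{i-1}$. So $\mathit{Mis}$ fails.
- The only successor of $y_i$ that can satisfy $\neg a\wedge\neg n$ is $y_i$ itself. So $\mathit{Alt}$ fails.

This contradicts the second premise and proves the claim.

Next, $y_i$ and $u$ agree on every formula of modal depth less than $i$. This follows by induction on the formula, and only the case $\Box\theta$ needs an argument. There $\theta$ has modal depth less than $i-1$, so $y_i$, $y_{i-1}$ and $u$ agree on $\theta$. Hence $\Box\theta$ holds at $y_i$ if and only if $\theta$ holds at $u$ and throughout $C$. This is the condition for $u\models\Box\theta$.

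For large $i$ we therefore have $y_i\models a\wedge n$, which contradicts the first premise. ∎

## 4 Limitations

This section shows that an efficient removal of $\rho$ from proofs would give an efficient removal of extension variables. For a box-free formula $\varphi$ with variables $x_1,\dots,x_t$, put

$$
S=\bigwedge_{1\le j\le t}\big((x_j\to\Box x_j)\wedge(\neg x_j\to\Box\neg x_j)\big),
\qquad
\Psi(\varphi,m)=\varphi\to\Box\Diamond^{m+1}(\varphi\vee\neg S).
$$

### 4.1 Short Proofs with the Rule

We use the path of Proposition 1 to reconstruct the variables $e_1,\dots,e_m$ of (1). Call a world a *start* if it satisfies $\varphi\vee\neg S$. A world at distance $k$ from the nearest start stores the value of $e_k$ as its letter. It reads $e_1,\dots,e_{k-1}$ from the worlds between itself and the start. If these values obey their definitions, it is active and requests the correct value of $e_{k+1}$. By (1), this cannot go on for $m$ steps.

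**Proposition 2.** *Given an $\mathsf F_0$-proof of (1), one can compute in polynomial time an $(\mathsf F+\rho)$-proof of $\Psi(\varphi,m)$ that applies $\rho$ once.*

*Proof.* We begin with the formulas that describe the distance to the nearest start:

$$
N_0=P_0=\varphi\vee\neg S,\qquad N_k=\Diamond N_{k-1},\qquad P_k=N_k\wedge\neg N_{k-1}\qquad(1\le k\le m+1).
$$

Let $\Lambda=\Diamond\Box\neg N_m$. For $0\le k\le m$, define

$$
\begin{aligned}
E_{k,i}&=\Diamond^{k-i}(N_i\wedge\Lambda) &&(1\le i\le k),\\
\Theta_{k,i}&=\theta_i[E_{k,1}/e_1,\dots,E_{k,i-1}/e_{i-1}] &&(1\le i\le\min(k+1,m)),\\
A_k&=\bigwedge_{1\le i\le k}(E_{k,i}\leftrightarrow\Theta_{k,i}) &&(\text{so }A_0=\top).
\end{aligned}
$$

Note that $E_{k,i}=\Diamond E_{k-1,i}$ for $i<k$. The substitution $\sigma$ is given by

$$
\sigma n=\neg N_m,\qquad
\sigma a=\bigvee_{k<m}(P_k\wedge A_k),
$$

$$
\sigma b=\bigvee_{k<m}(P_k\wedge A_k\wedge\Theta_{k,k+1})\ \vee\ \Big(\neg\sigma a\wedge\bigvee_{k\le m+1,\ k\text{ odd}}P_k\Big).
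$$

All these formulas have polynomial size. The letter $\sigma(\Diamond\Box n)$ is $\Lambda$, and $\sigma(\neg\Box n)$ is $N_{m+1}$.

The following facts have $\mathsf F$-proofs of polynomial size. Fact (a) uses the axiom (T), fact (c) uses the monotonicity of $\Diamond$, and the others follow from (a) and the definitions.

- (a) $N_k\to N_l$ for $k\le l$. Hence the $P_k$ exclude one another, and $N_{m+1}\to P_0\vee\dots\vee P_{m+1}$.
- (b) $P_k\to\neg\varphi\wedge S\wedge\Diamond N_{k-1}\wedge\Box(N_{k-1}\to P_{k-1})$ for $k\ge1$.
- (c) $E_{k,i}\to N_k$.
- (d) $P_k\to(\sigma a\leftrightarrow A_k)$ and $P_k\wedge A_k\to(\sigma b\leftrightarrow\Theta_{k,k+1})$ for $k<m$. Also $P_m\to\neg\sigma a$.
- (e) $P_k\wedge\neg\sigma a\to\sigma b$ for odd $k$, and $P_k\wedge\neg\sigma a\to\neg\sigma b$ for even $k$.

The first premise $\sigma n\to\neg\sigma a$ follows from (a).

For the second premise, we derive a contradiction from $\neg\sigma a$, $N_{m+1}$, $\neg\sigma\mathit{Mis}$ and $\neg\sigma\mathit{Alt}$. These assumptions are carried as the antecedent of each line, and necessitation is applied only to theorems. By (a), we may split into the cases $P_0,\dots,P_{m+1}$. The case $P_0$ gives $\sigma a$ at once. So assume $P_k$ with $k\ge1$, and put $\gamma=N_{k-1}$.

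By (a) and (b), we have $\Diamond\gamma$ and $\Box(\gamma\to P_{k-1}\wedge\neg\sigma n)$. By (e), a successor satisfying $\gamma\wedge\neg\sigma a$ would have the opposite value of $\sigma b$, and would witness $\sigma\mathit{Alt}$. Hence $\Box(\gamma\to\sigma a)$. If $k=m+1$, this contradicts (d). Otherwise $k\le m$, and (d) gives

$$
\Box\big(\gamma\to\sigma a\wedge A_{k-1}\wedge(\sigma b\leftrightarrow\Theta_{k-1,k})\big). \tag{2}
$$

We now compare the present world with its successors that satisfy $\gamma$. Write $\alpha\leadsto\alpha'$ for the formula

$$
\big(\alpha\to\Box(\gamma\to\alpha')\big)\wedge\big(\neg\alpha\to\Box(\gamma\to\neg\alpha')\big).
$$

Each of the following implications is an instance of a fixed theorem of KT.

1. If $\alpha\leadsto\alpha'$ and $\beta\leadsto\beta'$, then $\neg\alpha\leadsto\neg\alpha'$, and $(\alpha\circ\beta)\leadsto(\alpha'\circ\beta')$ for each binary connective $\circ$. Also $\top\leadsto\top$ and $\bot\leadsto\bot$.
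2. If $\alpha\leadsto\alpha'$ and $\Box(\gamma\to(\alpha'\leftrightarrow\beta'))$, then $\alpha\leadsto\beta'$.
3. If $\alpha\leadsto\alpha'$ and $\alpha\leftrightarrow\beta$, then $\beta\leadsto\alpha'$.
4. If $\Diamond\gamma$, $\alpha\leadsto\alpha'$ and $\beta\leadsto\alpha'$, then $\alpha\leftrightarrow\beta$.
5. If $\Diamond\gamma$, $\Box(\alpha'\to\gamma)$ and $\alpha\leadsto\alpha'$, then $\alpha\leftrightarrow\Diamond\alpha'$.

From $S$ we get $x_j\leadsto x_j$ for every $j$. From $\neg\sigma\mathit{Mis}$ and (2) we get $\Lambda\leadsto\sigma b$, and then $\Lambda\leadsto\Theta_{k-1,k}$ by item 2.

For $i=1,\dots,k$ in turn, we derive $E_{k,i}\leftrightarrow\Theta_{k,i}$. When $i<k$, we also derive $E_{k,i}\leadsto E_{k-1,i}$. Suppose that this has been done for all smaller indices. Applying item 1 along the subformulas of $\theta_i$ gives $\Theta_{k,i}\leadsto\Theta_{k-1,i}$.

- If $i<k$, then (2) and item 2 give $\Theta_{k,i}\leadsto E_{k-1,i}$. By (c) and item 5, we obtain $\Theta_{k,i}\leftrightarrow\Diamond E_{k-1,i}$, whose right side is $E_{k,i}$. Item 3 gives $E_{k,i}\leadsto E_{k-1,i}$.
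- If $i=k$, then item 4 gives $\Theta_{k,k}\leftrightarrow\Lambda$. Since $N_k$ holds, we also have $\Lambda\leftrightarrow E_{k,k}$.

Thus $A_k$ holds. If $k<m$, this gives $\sigma a$, a contradiction. If $k=m$, substitute $E_{m,i}$ for $e_i$ in the given proof of (1). The result is a proof of $A_m\to\varphi$, and $\varphi$ contradicts (b).

Apart from that substituted proof, the derivation consists of polynomially many instances of fixed derivable rules, applied to formulas of polynomial size. By Observation 1, it can be written out in polynomial time.

Now $\rho$ yields $\sigma a\to\Box N_{m+1}$. Since $\varphi\to P_0$ and $P_0\to\sigma a$, we obtain $\varphi\to\Box N_{m+1}$, which is $\Psi(\varphi,m)$. ∎

### 4.2 Back to Classical Logic

A proof without $\rho$ is sound in each individual reflexive model. We evaluate it in a model with two worlds, which is small enough to keep formulas short.

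**Proposition 3.** *Let $\varphi$ be a box-free tautology. Given an $\mathsf F$-proof of $\Psi(\varphi,m)$, one can compute in polynomial time an $\mathsf F_0$-proof of $\varphi$.*

*Proof.* For a formula $\chi$, let $\chi^-$ result from erasing all boxes. Define $\chi^+$ by sending each variable to $\bot$, commuting with the Boolean connectives, and putting

$$
(\Box\theta)^+=\theta^+\wedge\theta^- .
$$

Each box contributes one erased copy of its argument, so $\chi^+$ has size $O(|\chi|^2)$.

We derive $\chi^-$ and $\chi^+$ in $\mathsf F_0$ for every line $\chi$ of the proof. Both translations preserve classical axioms and modus ponens. They turn (K) and (T) into instances of fixed tautologies. For necessitation, $(\Box\theta)^-$ is $\theta^-$, and $(\Box\theta)^+$ is the conjunction of two formulas already derived.

In particular, we derive $\varphi^+\to N_{m+1}^+\wedge N_{m+1}^-$, where $N_{m+1}=\Diamond^{m+1}(\varphi\vee\neg S)$. The formula $\varphi^+$ is true and has no variables, so it has a short proof by evaluation. This gives $N_{m+1}^-$, which is $\varphi\vee\neg S^-$ preceded by an even number of negations. Finally, $S^-$ is a conjunction of implications of the form $\alpha\to\alpha$. Hence $\varphi$ follows. ∎

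Composing the two propositions as in Figure 1 gives the main result.

**Corollary 1.** *If $\mathsf F$ simulates $\mathsf F+\rho$, then classical Frege simulates extended Frege. The same holds for p-simulation. Hence Reckhow's theorem fails for KT, unless classical Frege p-simulates extended Frege.*

All translations are polynomial. An exponential gap between the two classical systems would therefore give an exponential gap between $\mathsf F$ and $\mathsf F+\rho$.

## 5 Proof Reconstruction

The rule $\rho$ saves classical reasoning. This section shows that no admissible rule saves more than polynomially many modal axioms. Fix a finite set $R$ of admissible rules and an $(\mathsf F+R)$-proof $\pi$ of a formula $\psi$, without repeated lines. Let $\Sigma$ be the set of subformulas of its lines, and let $s=|\Sigma|$. Constants in $O(\cdot)$ may depend on $R$.

We first define a family of approximate worlds that must respect only $O(s)$ constraints. We then show that all lines of $\pi$ hold in these worlds, and turn this fact into an $\mathsf F$-proof.

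### 5.1 Approximate Worlds

Consider an application of a rule of $R$ in $\pi$, with substitution $\sigma$. Its *block* is the set of all $\sigma\gamma$, where $\gamma$ is a subformula of a premise or of the conclusion of the rule. There are at most $s$ blocks, and each is a subset of $\Sigma$ of size $O(1)$.

Let $H$ be the set of pairs $(\Delta,\delta)$ with $\Delta\cup\{\delta\}\subseteq\Sigma$ that have one of three forms:

- $\Delta$ is empty;
- $\Delta=\{\alpha,\ \alpha\to\delta\}$ for some $\alpha$;
- $\Delta\cup\{\delta\}$ is contained in a block.

Then $|H|=O(s)$. A set $X\subseteq\Sigma$ is *closed* under $(\Delta,\delta)$ if $\Delta\subseteq X$ implies $\delta\in X$.

Let $v$ be an assignment to the variables and let $X\subseteq\Sigma$. Evaluate variables by $v$ and Boolean connectives as usual. Declare $\Box\theta$ true if and only if $\theta$ is true and $\theta\in X$. Write $\mathrm{root}(v,X)$ for the set of formulas of $\Sigma$ that come out true. It describes a reflexive world whose other successors have the common theory $X$. Define

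$$
\begin{aligned}
W_0&=\{\mathrm{root}(v,\Sigma): v\text{ arbitrary}\},\\
H_j&=\{h\in H:\text{every }w\in W_j\text{ is closed under }h\},\\
W_{j+1}&=\{\mathrm{root}(v,X): v\text{ arbitrary},\ X\text{ closed under }H_j\}.
\end{aligned}
$$

The set $\Sigma$ is closed under all of $H$, so $W_0\subseteq W_1$. By induction, $W_j\subseteq W_{j+1}$ and $H_j\supseteq H_{j+1}$ for all $j$. The sequences become constant at some index $J$. Put $W=W_J$.

**Observation 2.** *Let $X$ be closed under some $H_j$, and let $w_1,\dots,w_k\in W$. Then $\mathrm{root}(v,X\cap w_1\cap\dots\cap w_k)\in W$.*

Indeed, all the intersected sets are closed under $H_J$, and so is their intersection.

### 5.2 Patching a Substitution

Admissibility speaks about substitutions and real models, whereas a member of $W$ need not be the theory of any real world. To bridge this gap, we patch the substitution used in $\pi$, much as a model is patched after blocked clause elimination [11]. Fresh variables mark the worlds where the patch applies. A marked world ignores the theories of certain designated successors and uses a set $X$ in their place. A guard ensures that the exchange is invisible on the block of the rule.

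**Proposition 4.** *Suppose that $\pi$ applies the rule $\alpha_1,\dots,\alpha_k\,/\,\beta$ of $R$ with the substitution $\sigma$. If every $w\in W$ contains $\sigma\alpha_1,\dots,\sigma\alpha_k$, then every $w\in W$ contains $\sigma\beta$.*

*Proof.* Let $B$ be the block of the application, and let $d$ be the largest modal depth in $\Sigma$. A *mark of level $j$* is a pair $\mu=(j,X)$, where $j<J$ and $X$ is closed under $H_j$. Take a fresh variable $q_\mu$ for each mark. Let $Q_j$ be the conjunction of $\neg q_\mu$ over all marks of level at least $j$.

By induction on $j$, we define translations $\chi^{[j]}$ of the formulas $\chi\in\Sigma$, together with formulas $D_\mu$ and $G_\mu$. The translation $[j]$ fixes variables and commutes with Boolean connectives. On boxes it is given by

$$
(\Box\theta)^{[j]}=\Big(\neg\bigvee_\mu G_\mu\ \wedge\ \Box\theta^{[j]}\Big)\ \vee\bigvee_{\mu=(i,X),\ \theta\in X}\Big(G_\mu\wedge\Box(D_\mu\vee\theta^{[j]})\Big),
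$$

where $\mu$ ranges over marks of level less than $j$. For a mark $\mu=(j,X)$, put

$$
D_\mu=\Box^dQ_j\wedge\bigwedge_{\delta\in B\cap X}\delta^{[j]},
\qquad
G_\mu=q_\mu\wedge\bigwedge_{\nu\ne\mu}\neg q_\nu\wedge\bigwedge_{\delta\in B\setminus X}\Diamond\big(D_\mu\wedge\neg\delta^{[j]}\big).
$$

The guards $G_\mu$ exclude one another. By reflexivity, $G_\mu$ also excludes $D_\mu$. Write $\chi^*$ for $\chi^{[J]}$. For a node $y$ of a reflexive tree, let $\mathrm{Th}(y)=\{\chi\in\Sigma: y\models\chi^*\}$. We prove four claims.

*(i) If $y\models\Box^dQ_j$, then $\chi^{[j]}$ and $\chi^*$ agree at $y$ for every $\chi\in\Sigma$.*

The two translations differ only in guards of level at least $j$, and these are false wherever $Q_j$ holds. By induction on $\chi$, the translations agree at every node satisfying $\Box^lQ_j$, where $l$ is the modal depth of $\chi$. This applies to $y$, since $l\le d$ and the model is reflexive.

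*(ii) $\mathrm{Th}(y)\in W$ for every node $y$.*

Use induction on the height of $y$, and let $v$ be the valuation at $y$. If no guard holds at $y$, then $\mathrm{Th}(y)=\mathrm{root}(v,\Sigma\cap\bigcap_z\mathrm{Th}(z))$, where $z$ ranges over the children of $y$. If $G_\mu$ holds with $\mu=(j,X)$, then $y\not\models D_\mu$, and therefore

$$
\mathrm{Th}(y)=\mathrm{root}\Big(v,\ X\cap\bigcap_{z\not\models D_\mu}\mathrm{Th}(z)\Big), \tag{3}
$$

where $z$ again ranges over children. In both cases Observation 2 applies.

*(iii) If $\theta\in B$ and $\Box\theta\in\Sigma$, then $(\Box\theta)^*$ and $\Box(\theta^*)$ agree at every node $y$.*

This is immediate if no guard holds at $y$. So let $G_\mu$ hold, with $\mu=(j,X)$. If $\theta\in X$, then by (i) every successor satisfying $D_\mu$ satisfies $\theta^*$. Hence $\Box(D_\mu\vee\theta^*)$ agrees with $\Box(\theta^*)$. If $\theta\notin X$, then $(\Box\theta)^*$ is false at $y$. So is $\Box(\theta^*)$, because the guard and (i) provide a successor that falsifies $\theta^*$.

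*(iv) Every $w\in W_j$, for $j\le J$, equals $\mathrm{Th}(y)$ for the root $y$ of a reflexive tree in which $Q_j$ holds everywhere.*

For $j=0$, take a single unmarked node. For the induction step, let $w=\mathrm{root}(v,X)$ with $X$ closed under $H_j$, and put $\mu=(j,X)$.

Consider any $\delta\in B\setminus X$. The pair $(B\cap X,\delta)$ belongs to $H$ but not to $H_j$, since $X$ is not closed under it. Hence some member of $W_j$ includes $B\cap X$ and omits $\delta$. By the induction hypothesis, this member is $\mathrm{Th}(z_\delta)$ for the root $z_\delta$ of a tree satisfying $Q_j$ everywhere. By (i), $z_\delta\models D_\mu\wedge\neg\delta^{[j]}$.

Create a root $y$ with valuation $v$, with $q_\mu$ as its only true mark variable, and with the nodes $z_\delta$ as children. Then $G_\mu$ holds at $y$, and all its children satisfy $D_\mu$. Equation (3) gives $\mathrm{Th}(y)=w$, which proves (iv).

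Now define $\sigma'p=(\sigma p)^*$ for each variable $p$ of the rule. By (iii) and induction, $\sigma'\gamma$ agrees with $(\sigma\gamma)^*$ at every node, for each subformula $\gamma$ of the rule. By (ii) and the hypothesis, the formulas $\sigma'\alpha_i$ hold throughout every reflexive tree, so they are theorems. By admissibility, $\sigma'\beta$ is a theorem. By (iv), every $w\in W$ contains $\sigma\beta$. ∎

**Proposition 5.** *Every $w\in W$ contains every line of $\pi$.*

*Proof.* Use induction on the lines, and write $w=\mathrm{root}(v,X)$ with $X$ closed under $H_J$. Classical axioms and modus ponens are sound because $w$ respects the Boolean connectives. The axiom (T) holds by the definition of $\mathrm{root}$.

The pairs $(\{\alpha,\alpha\to\delta\},\delta)$ belong to $H_J$. So $X$ is closed under modus ponens, and (K) holds. If all members of $W$ contain $\theta$, then $(\emptyset,\theta)\in H_J$ and hence $\theta\in X$. This handles necessitation. The rules of $R$ are covered by Proposition 4. ∎

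### 5.3 Assembling the Proof

It remains to prove in $\mathsf F$ that each world looks, up to modal depth $j$, like a member of $W_j$. Only the pairs in $H_j$ need to be moved across a box.

**Proposition 6.** *The formula $\psi$ has an $\mathsf F$-proof with $O(s^2)$ instances of (K).*

*Proof.* Let $\Sigma_j$ consist of the formulas in $\Sigma$ of modal depth at most $j$. For $\theta\in\Sigma$, consider the following Boolean functions of a set $Z\subseteq\Sigma_j$:

- $O_j$ is true if some $w\in W_j$ has $w\cap\Sigma_j=Z$.
- $U_{j,\theta}$ is true if every $w\in W_j$ with $w\cap\Sigma_j=Z$ contains $\theta$.

Express each function by a Boolean formula, and replace the input for "$\chi\in Z$" by $\chi$ itself. We keep the names $O_j$ and $U_{j,\theta}$ for the resulting modal formulas. By definition, the following are tautologies:

$$
\bigwedge_{\theta\in\Delta}U_{j,\theta}\to U_{j,\delta}\quad\text{for }(\Delta,\delta)\in H_j,
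\qquad\qquad
O_j\to(U_{j,\theta}\leftrightarrow\theta)\quad\text{for }\theta\in\Sigma_j .
$$

We derive $O_0,O_1,\dots$ in turn. The formula $O_0$ is a tautology. Given $O_j$, necessitation and $O(s)$ instances of (K) and (T) yield

$$
\begin{aligned}
&\textstyle\bigwedge_{\theta\in\Delta}\Box U_{j,\theta}\to\Box U_{j,\delta} &&\text{for }(\Delta,\delta)\in H_j,\\
&\Box U_{j,\theta}\leftrightarrow\Box\theta\quad\text{and}\quad\Box\theta\to\theta &&\text{for }\theta\in\Sigma_j .
\end{aligned}
$$

These formulas imply $O_{j+1}$ tautologically. To see this, take a Boolean valuation that satisfies them, and let $v$ be its restriction to the variables. Let $X$ be the set of all $\theta\in\Sigma$ for which $\Box U_{j,\theta}$ is true. Then $X$ is closed under $H_j$, so $w=\mathrm{root}(v,X)$ lies in $W_{j+1}$.

By induction on formulas, $w$ agrees with the valuation on $\Sigma_{j+1}$. In the case of a box, $\Box\theta\in w$ if and only if both $\theta$ and $\Box U_{j,\theta}$ are true, and this holds if and only if $\Box\theta$ is true. Hence $O_{j+1}$ is true.

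Let $l\le s$ be the modal depth of $\psi$. By Proposition 5, $O_l\to\psi$ is a tautology. All tautologies above are provable from the classical axioms by modus ponens. The $l$ rounds use $O(s^2)$ instances of (K) in total. ∎

The classical parts of this proof may be long. They are the only obstacle to a simulation.

**Corollary 2.** *Suppose that classical Frege is polynomially bounded and that every language in NP has Boolean formulas of polynomial size. Then any two Frege systems for KT simulate each other.*

*Proof.* By Observation 1, it suffices to show that $\mathsf F$ simulates $\mathsf F+R$. Given $\Sigma$ and $H_{j-1}$ as part of the input, the functions $O_j$ and $\neg U_{j,\theta}$ are NP predicates of $Z$: guess $v$ and $X$, check that $X$ is closed, and compute $\mathrm{root}(v,X)$. For $j=0$, take $X=\Sigma$. So these functions have formulas of size polynomial in $|\pi|$.

The proof of Proposition 6 then uses polynomially many tautologies of polynomial size. Each is a substitution instance of a box-free tautology, and so has a proof of polynomial size. ∎

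Neither hypothesis of Corollary 2 has been refuted. An unconditional size gap between two Frege systems for KT would refute at least one of them.

### 5.4 Lower Bounds

Proposition 5 lets us run the argument of Hrubeš [9] in the presence of arbitrary admissible rules. Let $k=\lfloor\sqrt t\rfloor$. We use the theorem of Alon and Boppana [1] that a monotone circuit needs size $2^{t^{\Omega(1)}}$ if it accepts all $t$-vertex graphs with a $k$-clique and rejects all $(k-1)$-colorable ones.

Let the variables $\vec p$ encode a graph on $t$ vertices. Take box-free formulas of polynomial size such that $\alpha(\vec p,\vec g)$ says that $\vec g$ is a $k$-clique, and $\beta(\vec p,\vec h)$ says that $\vec h$ is not a proper $(k-1)$-coloring. Put

$$
\psi_t=\alpha(\Box\vec p,\vec g)\to\Box\beta(\vec p,\vec h).
$$

This is a theorem of KT, because a clique among the boxed edges is present at every successor.

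**Corollary 3.** *In every Frege system for KT, proofs of $\psi_t$ have size $2^{t^{\Omega(1)}}$.*

*Proof.* A proof in the system $R$ is also an $(\mathsf F+R)$-proof, so the preceding notation applies. For a graph $\Gamma$, let $X_\Gamma$ be the closure of its edge variables under $H_J$. A monotone circuit of size $O(s^2)$ decides whether $\beta\in X_\Gamma$, by applying the $O(s)$ pairs for $s$ rounds.

Suppose that $\Gamma$ has a $k$-clique. Let $v$ encode $\Gamma$ and the clique, and let $w=\mathrm{root}(v,X_\Gamma)\in W$. Then $\Box p_i\in w$ exactly for the edges of $\Gamma$, so $w$ contains the antecedent of $\psi_t$. By Proposition 5, $\Box\beta\in w$. Hence $\beta\in X_\Gamma$.

Suppose instead that $\Gamma$ is $(k-1)$-colorable. Let $v$ encode $\Gamma$ and a proper coloring. The set $\mathrm{root}(v,\Sigma)$ is closed under $H_J$, contains the edge variables of $\Gamma$, and omits $\beta$. Hence $\beta\notin X_\Gamma$.

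The circuit therefore separates the two classes of graphs, and $s\ge2^{t^{\Omega(1)}}$. ∎

## 6 Related Work

The closest results are the equivalence theorems of Mints and Kojevnikov [17] and Jeřábek [12]; see [2] for a survey. The first builds on Iemhoff's description of the admissible rules of intuitionistic logic [10]. Both extend the feasible disjunction property of Buss and Mints [5]. Evaluating a proof at a new root, as in Section 5.1, comes from this line of work. Reading the closure as a monotone circuit is due to Hrubeš [9], and so are the formulas of Section 5.4.

Admissibility behaves differently without transitivity. Jeřábek [14] showed that the methods used for transitive logics break down in K, and Pawlowski [18] recently proved that unification in K is undecidable. Our arguments use no description of the admissible rules.

Joining two models by a long path, which a formula of bounded depth cannot see through, is Williamson's argument for the rule of margins [21]; see also [14]. Proposition 1 adds two things. The path is chosen adaptively, and its letters are optional edges that reflexivity makes invisible. Moving Boolean combinations of stable formulas across a box, as in Proposition 2, is a standard device in modal proof complexity [13, 15].

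Reconstructing eliminated variables and patching definitions under guards have counterparts in [11]. Guarded changes of substitutions are also central to Ghilardi's work on modal unification [8]. Corollary 2 has the same form as a result of Beyersdorff, Bonacina, Chew and Pich [3], by which lower bounds for Frege systems for quantified Boolean logic require either circuit lower bounds or classical Frege lower bounds. Candidates for separating Frege from extended Frege are discussed in [4].

## 7 Conclusions and Future Work

This paper compares the Frege systems of KT by asking whether their proofs can be reconstructed in the textbook system. One admissible rule performs the work of classical extension variables. Reckhow's theorem therefore fails for KT if extended Frege is stronger than Frege. On the other hand, admissible rules save only polynomially many distribution axioms, and the exponential lower bound holds for every choice of rules.

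The separation is conditional. Corollary 2 shows that removing the condition would require a major classical lower bound, but its hypotheses do not match the assumption of Corollary 1. Finding the exact condition is one direction for future work. Another is the corresponding question for extended Frege systems for KT, on which Proposition 3 gives no separation. Finally, the reduction does not cover symmetric logics such as KB and KTB, where a new world changes the truth of formulas at the worlds it sees.

## References

1. N. Alon, R. B. Boppana. The monotone circuit complexity of Boolean functions. *Combinatorica* 7, 1987.
2. O. Beyersdorff, O. Kutz. Proof complexity of non-classical logics. In *Lectures on Logic and Computation*, LNCS 7388, 2012.
3. O. Beyersdorff, I. Bonacina, L. Chew, J. Pich. Frege systems for quantified Boolean logic. *J. ACM* 67, 2020.
4. M. L. Bonet, S. R. Buss, T. Pitassi. Are there hard examples for Frege systems? In *Feasible Mathematics II*, 1995.
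5. S. R. Buss, G. Mints. The complexity of the disjunction and existential properties in intuitionistic logic. *Ann. Pure Appl. Logic* 99, 1999.
6. A. Chagrov, M. Zakharyaschev. *Modal Logic*. Oxford University Press, 1997.
7. S. A. Cook, R. A. Reckhow. The relative efficiency of propositional proof systems. *J. Symb. Logic* 44, 1979.
8. S. Ghilardi. Best solving modal equations. *Ann. Pure Appl. Logic* 102, 2000.
9. P. Hrubeš. On lengths of proofs in non-classical logics. *Ann. Pure Appl. Logic* 157, 2009.
10. R. Iemhoff. On the admissible rules of intuitionistic propositional logic. *J. Symb. Logic* 66, 2001.
11. M. Janota, R. Grigore, J. Marques-Silva. On QBF proofs and preprocessing. In *LPAR*, 2013. arXiv:1310.2491.
12. E. Jeřábek. Frege systems for extensible modal logics. *Ann. Pure Appl. Logic* 142, 2006.
13. E. Jeřábek. Substitution Frege and extended Frege proof systems in non-classical logics. *Ann. Pure Appl. Logic* 159, 2009.
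14. E. Jeřábek. Blending margins: the modal logic K has nullary unification type. *J. Logic Comput.* 25, 2015. arXiv:1108.6240.
15. E. Jeřábek. On the proof complexity of logics of bounded branching. *Ann. Pure Appl. Logic* 174, 2023. arXiv:2004.11282.
16. O. Kullmann. On a generalization of extended resolution. *Discrete Appl. Math.* 96–97, 1999.
17. G. Mints, A. Kojevnikov. Intuitionistic Frege systems are polynomially equivalent. *Zapiski Nauchnyh Seminarov POMI* 316, 2004.
18. P. Pawlowski. Unification for modal logic K is undecidable. A short note. arXiv:2612.01898, 2026.
19. R. A. Reckhow. *On the Lengths of Proofs in the Propositional Calculus*. PhD thesis, University of Toronto, 1976.
20. A. Akbar Tabatabai, R. Jalali. Proof complexity of linear logics. arXiv:2601.22393, 2026.
21. T. Williamson. An alternative rule of disjunction in modal logic. *Notre Dame J. Formal Logic* 33, 1992.
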